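\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage,hyperref}
\usepackage{enumitem,booktabs}
\usepackage{thmtools}
\usepackage{thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\nnz}{\operatorname{nnz}}
\newcommand{\eps}{\varepsilon}
\newcommand{\paren}[1]{\left(#1\right)}
\newcommand{\bracket}[1]{\left[#1\right]}

\title{Optimal Sparsity for Pseudospectral Shattering}
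\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A small random perturbation \emph{shatters} an $n\times n$ matrix if it separates the eigenvalues and makes the eigenvectors well conditioned. Dense Gaussian noise does this for every matrix. Shah, Srivastava, and Zeng obtained quasipolynomial bounds from $O(n\log^6 n)$ noisy entries at independent random positions, and such positions cannot work with $o(n\log n)$ entries. We show that $3n$ entries at fixed positions suffice, and we determine the tradeoff between sparsity and eigenvector conditioning.

First, for noise of norm $1/n$, we prove that $s\ge 3$ entries per row and column, placed on an expander, give an inverse polynomial eigenvalue gap and eigenvector condition number $n^{O(\log n/\log s)}$. For the gap alone, diagonal noise is enough, which gives a non-Hermitian counterpart of Minami's gap bound. Second, we prove that the order of the exponent is optimal among all oblivious perturbations with $sn$ nonzero entries, and that every fixed pattern with two entries per row and column fails exponentially. Third, we construct a real perturbation that is not sparse, can be applied to a vector in $O(n)$ operations, and gives polynomial bounds on both quantities.

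The proofs use no tail bounds for small singular values. They rest on three steps:
(i) a robust Schwartz--Zippel lemma, which keeps the noise away from the zero set of the discriminant and is the only probabilistic step in the upper bounds;
(ii) a univalence argument, which converts this distance into an eigenvalue gap; and
(iii) a cycle inequality of Rump's type, which bounds the entries of the resolvent through the connectivity of the pattern.
\end{abstract}

\tableofcontents

\paragraph{AI Disclosure Statement.} This manuscript, including its proofs, was written by an AI system. It has not been formally verified.

\section{Introduction}\label{sec:intro}

The eigenvalues of a nonnormal matrix can coincide, and its eigenvectors can be almost parallel. Both defects obstruct the analysis of eigensolvers and Krylov methods. A standard remedy is to replace the input $A$ by $A+E$, where $E$ is a small random matrix, and to charge $E$ to the backward error \cite{Dav07,BKMS21,BGKS23}. Two things then matter: how well conditioned the new eigenproblem is, and how much it costs to store $E$ and multiply by it. If $A$ is sparse and $E$ is dense, the noise is far more expensive than the input.

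It is therefore natural to perturb only a few entries \cite{SSZ24}. If $E$ has $s$ nonzero entries per row, a product with $A+E$ costs $O(\nnz(A)+sn)$ operations. Our aim is to find out how small $s$ can be, and what is lost when it is small.

\subsection{Gaps and Eigenvector Condition Numbers}\label{subsec:defs}

For $B\in\CC^{n\times n}$ with eigenvalues $\lambda_1,\dots,\lambda_n$, listed with multiplicity, define
\[
  \gap(B)=\min_{a\ne b}|\lambda_a-\lambda_b|,
  \qquad
  \kappa_V(B)=\inf\bigl\{\|V\|\,\|V^{-1}\| : V^{-1}BV \text{ is diagonal}\bigr\},
\]
with $\kappa_V(B)=\infty$ if $B$ is not diagonalizable. By the Bauer--Fike theorem, the $t$-pseudospectrum of $B$ lies in $n$ disjoint discs once $t<\gap(B)/(2\kappa_V(B))$. For this reason, simultaneous control of the two quantities is called \emph{pseudospectral shattering} \cite{BGKS23}. We consider \emph{oblivious} perturbations: one distribution of $E$, with $\|E\|\le\delta$, has to work for every $A$ with $\|A\|\le1$.

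\paragraph{Noise on a fixed pattern.}
A \emph{pattern} is a set $G$ of positions in a square matrix. Its \emph{degree} is the largest number of positions in any row or column. We need very little from the distribution of the noise.

\begin{definition}[Admissible noise]\label{def:noise}
Fix the order $n$ of the input and a failure probability $\eps\in(0,1)$. A random matrix $\Xi$ supported on $G$ is \emph{admissible} if its entries are independent, have modulus at most $1$, and satisfy
\[
  \Prb\bracket{|\Xi_{ij}-z|\le r}\le 2r
  \quad\text{for all } (i,j)\in G,\ z\in\CC,
  \qquad\text{where } r=\frac{\eps}{12\,|G|\,n^4}.
\]
\end{definition}

For example, the entries may be uniform on $[-1,1]$. They may also be uniform on a grid of at least $1/r$ equally spaced points from $-1$ to $1$. For the patterns in this paper, this takes $O(\log(n/\eps))$ random bits per entry.

\paragraph{Independent positions and the $n\log n$ barrier.}
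Shah, Srivastava, and Zeng \cite{SSZ24} select each position independently and add a complex Gaussian there. For inverse polynomial $\delta$, they bound $\kappa_V$ and $1/\gap$ by $n^{O(1/\alpha)}$ using $n^{1+\alpha}$ entries, and by $n^{O(\log n/\log\log n)}$ using $O(n\log^6n)$ entries. They observe that their model needs $\Omega(n\log n)$ entries, since otherwise many rows receive no noise. Chenakkod, Derezi\'nski, Dong, and Rudelson \cite{CDDR26} passed this barrier for the smallest singular value, using a dense perturbation described by $O(n)$ random numbers, and presented their result as a step towards shattering.

These works leave the following problem open. \emph{Can $O(n)$ noisy entries shatter every matrix?} If so, are the superpolynomial bounds a real cost of sparsity, and can any perturbation with $O(n)$-time products avoid them?

\subsection{Main Results}\label{subsec:results}

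We answer all three questions. The first theorem shows that three entries per row and column are enough.

\begin{restatable}{theorem}{thmsparse}\label{thm:sparse}
There is a universal constant $C$ with the following property. For all integers $3\le s\le n$, there is a pattern $G\subseteq[n]\times[n]$ of degree at most $s$ such that, for all $\delta,\eps\in(0,1)$, all $A\in\CC^{n\times n}$ with $\|A\|\le1$, and all admissible $\Xi$ on $G$, the matrix $E=(\delta/s)\,\Xi$ has $\|E\|\le\delta$ and satisfies
\[
  \gap(A+E)\ge\paren{\frac{\eps\delta}{n}}^{C},
  \qquad
  \kappa_V(A+E)\le\paren{\frac{n}{\eps\delta}}^{C\log n/\log s}
\]
with probability at least $1-\eps$.
\end{restatable}

The second theorem shows that neither the order of the exponent nor the degree three can be improved. Its first part allows arbitrary dependence among the positions and the values of the noise.

\begin{restatable}{theorem}{thmlower}\label{thm:lower}
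Let $n\ge2$ and $0<\delta\le1/4$.
\begin{enumerate}[label=(\roman*)]
\item Let $s\ge1$, and let $E$ be any random $n\times n$ matrix that almost surely has $\|E\|\le\delta$ and $\nnz(E)\le sn$. Then there is a fixed $A$ with $\|A\|\le1$ such that, with probability at least $1-2/\sqrt n$,
\[
  \kappa_V(A+E)\ge\frac{\delta}{6\sqrt n}\paren{\frac1{2\delta}}^{\frac{\log n}{2\log(2s+2)}}.
\]
\item For every pattern $G\subseteq[n]\times[n]$ of degree at most $2$, there is an $A$ with $\|A\|\le1$ such that every $E$ supported on $G$ with $\|E\|\le\delta$ satisfies
\[
  \frac{\kappa_V(A+E)}{\gap(A+E)}\ge\frac16\,\delta^{-(n-1)/10}.
\]
\end{enumerate}
\end{restatable}

Iterative methods need fast products rather than sparsity itself. The third theorem shows that products in linear time are compatible with polynomial bounds.

\begin{restatable}{theorem}{thmfast}\label{thm:fast}
There is a universal constant $C$ with the following property. For all $n\ge2$ and $\delta,\eps\in(0,1)$, there is a random matrix $E\in\R^{n\times n}$ with $\|E\|\le\delta$, generated from $O(n\log(n/\eps))$ random bits, such that $E$ and $E^\top$ can be applied to a vector in $O(n)$ arithmetic operations. For every $A\in\CC^{n\times n}$ with $\|A\|\le1$, with probability at least $1-\eps$,
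\[
  \gap(A+E)\ge\paren{\frac{\eps\delta}{n}}^{C},
  \qquad
  \kappa_V(A+E)\le\paren{\frac{n}{\eps\delta}}^{C}.
\]
\end{restatable}

The gap bounds above come from the diagonal entries of the noise. For purely diagonal noise, we obtain an explicit estimate that assumes nothing about $A$.

\begin{restatable}{theorem}{thmdiag}\label{thm:diag}
Let $n\ge2$, let $A\in\CC^{n\times n}$ be arbitrary, and let $\Delta$ be diagonal with independent entries. Put $q(r)=\max_i\sup_{z\in\CC}\Prb[|\Delta_{ii}-z|\le r]$. Then for every $t>0$,
\[
  \Prb\bracket{\gap(A+\Delta)<t}\le 3n^2\,q(4nt).
\]
\end{restatable}

If the entries have densities bounded by $K$, the right side is at most $24Kn^3t$ for real entries and $48\pi Kn^4t^2$ for complex entries. The case $A=0$ shows that both powers of $t$ are optimal.

\paragraph{Separation of sparse from fast perturbations.}
Take $\delta=1/n$, constant failure probability, and $3\le s\le n^{1/10}$. Theorems~\ref{thm:sparse} and~\ref{thm:lower} show that the best worst-case guarantee available from $sn$ nonzero entries is
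\[
  \log\kappa_V=\Theta\paren{\frac{\log^2n}{\log s}}.
\]
Hence a polynomial bound on $\kappa_V$ requires $n^{1+\Omega(1)}$ nonzero entries, whereas by Theorem~\ref{thm:fast} it requires only $O(n)$ operations per product.

\paragraph{Algorithmic consequences.}
Let $B=A+E$ be as in Theorem~\ref{thm:fast}, with $\eps=1/100$. Every polynomial $p$ satisfies $\|p(B)\|\le\kappa_V(B)\max_a|p(\lambda_a)|$. We note two consequences in exact arithmetic.
\begin{enumerate}[leftmargin=*,itemsep=2pt]
\item \textbf{Spectral radius.} The spectral radius $\varrho$ of $B$ satisfies $\varrho^k\le\|B^k\|\le\kappa_V(B)\varrho^k$. For a standard complex Gaussian vector $g$, the ratio $\|B^kg\|/\|B^k\|$ lies between $\Omega(1)$ and $O(\sqrt n)$ with probability $0.99$. So $\|B^kg\|^{1/k}$ estimates $\varrho$ to relative error $\alpha\in(0,1)$ in $O((\nnz(A)+n)\,\alpha^{-1}\log(n/\delta))$ operations.
\item \textbf{GMRES.} Shah, Srivastava, and Zeng \cite{SSZ24} use shattering to control the factor $\kappa_V$ in the residual bound for GMRES. When the associated polynomial approximation problem converges at a fixed geometric rate, this factor now costs $O(\log(n/\delta))$ extra iterations, and the noise adds $O(n)$ operations to each iteration.
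\end{enumerate}

\subsection{Small Singular Values and Discriminants}\label{subsec:approaches}

\paragraph{Singular value approaches.}
The analyses in \cite{BGKS23,BGKS20,JSS21,SSZ24} bound the two smallest singular values of $z\Id-A-E$ for each fixed $z$, and then integrate or take a union bound over $z$. This cannot give our gap bounds. Lemma~\ref{lem:punctured} shows how the two singular values can be exponentially small under diagonal noise, although by Theorem~\ref{thm:diag} the gap is inverse polynomial.

\paragraph{Geometric approaches.}
Another line of work measures conditioning by the distance to a variety of ill-posed inputs, and estimates the volume of a tube around that variety \cite{Dem88,BCL08}. For us, the variety consists of the matrices with a repeated eigenvalue. Sparse noise moves in only $O(n)$ of the $n^2$ directions, so it controls only the distance along those directions. The unrestricted distance can be much smaller. Most of our work consists in extracting unrestricted bounds from this restricted information.

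\subsection{Comparison with Prior Work}\label{subsec:prior}

\paragraph{Shattering.}
Davies \cite{Dav07} proposed regularizing eigenvectors by a small perturbation. Polynomial bounds for dense complex Gaussian noise were proved in \cite{BKMS21,BGKS23}, and for dense real noise in \cite{BGKS20,JSS21}. The closest earlier result is that of \cite{SSZ24}, whose singular value estimates build on Tao and Vu \cite{TV08}. Table~\ref{tab:comparison} compares the bounds.

\begin{table}[t]
\centering
\small
\begin{tabular}{@{}llccc@{}}
\toprule
\textbf{Noise} & \textbf{Source} & \textbf{Cost of a product} & $1/\gap$ & $\kappa_V$\\ \midrule
Dense & \cite{BGKS23} & $O(n^2)$ & $n^{O(1)}$ & $n^{O(1)}$\\
Independent positions & \cite{SSZ24} & $O(n^{1+\alpha})$ & $n^{O(1/\alpha)}$ & $n^{O(1/\alpha)}$\\
Independent positions & \cite{SSZ24} & $O(n\log^6n)$ & $n^{O(\log n/\log\log n)}$ & $n^{O(\log n/\log\log n)}$\\ \midrule
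Diagonal & Theorem~\ref{thm:diag} & $O(n)$ & $n^{O(1)}$ & --\\
Degree $s\ge3$ & Theorem~\ref{thm:sparse} & $O(sn)$ & $n^{O(1)}$ & $n^{O(\log n/\log s)}$\\
Any $sn$ entries & Theorem~\ref{thm:lower} & -- & -- & $n^{\Omega(\log n/\log s)}$\\
Encoded & Theorem~\ref{thm:fast} & $O(n)$ & $n^{O(1)}$ & $n^{O(1)}$\\
\bottomrule
\end{tabular}
\caption{Oblivious perturbations of norm $1/n$ with constant failure probability. The row for Theorem~\ref{thm:lower} is a lower bound, stated for $3\le s\le n^{1/10}$.}
\label{tab:comparison}
\end{table}

\paragraph{Derandomization.}
B\"urgisser and Srivastava asked whether shattering can be derandomized \cite{Simons26}. Colbrook \cite{Col26} recently gave a deterministic algorithm that computes a shattering perturbation of a given matrix in $O(n^3\operatorname{polylog}(n/\delta))$ operations. His analysis also follows eigenvalues along a rank-one pencil and uses the discriminant. His perturbation depends on the input, whereas ours does not. The oblivious perturbation of \cite{CDDR26} attains ordinary condition number $O(n)$, which is far better than our unoptimized exponents. It gives no bound on the gap or on $\kappa_V$.

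\paragraph{Diagonal noise.}
For Hermitian $A$ and real diagonal noise with bounded density, an inverse polynomial gap follows from Minami's estimate \cite{Min96}. Its proof uses positivity of the imaginary part of the resolvent. Theorem~\ref{thm:diag} replaces positivity by univalence, and so applies to all matrices.

\subsection{Conventions and Notation}\label{subsec:notation}

We write $\|\cdot\|$ for the Euclidean norm and the operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $\|X\|_{\max}$ for the largest modulus of an entry. Singular values are ordered as $\sigma_1\ge\dots\ge\sigma_n$. The vector $y_I$ is the restriction of $y$ to the coordinates in $I$. The \emph{discriminant} of $B$ is $\disc(B)=\prod_{a<b}(\lambda_a-\lambda_b)^2$. It is a polynomial of degree $n(n-1)$ in the entries of $B$, and of degree at most $2n-2$ in the coefficients of the characteristic polynomial.

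\section{High-Level Overview}\label{sec:overview}

\subsection{Upper Bound Overview}\label{subsec:upper-overview}

Theorems~\ref{thm:sparse} and~\ref{thm:fast} share one framework. A \emph{model} consists of
\begin{itemize}[itemsep=1pt]
\item a matrix $Z\in\R^{m\times n}$ whose first $n$ rows form the identity;
\item a pattern $G\subseteq[m]\times[m]$ that contains the diagonal; and
\item a number $\Gamma\ge1$ such that $\|Z^\top XZ\|\le\Gamma\|X\|_{\max}$ for every $X$ supported on $G$.
\end{itemize}
The perturbation is $E=(\delta/\Gamma)Z^\top\Xi Z$, where $\Xi$ is admissible on $G$. Thus $\|E\|\le\delta$. Sparse noise is the case $Z=\Id$. For $\eta>0$, let
\[
  \cP_\eta=\bigl\{Z^\top XZ : X\in\CC^{m\times m}\text{ is supported on } G,\ \|X\|_{\max}\le\eta\bigr\}.
\]
This set contains $te_ie_i^\top$ for every $i\in[n]$ and every complex $t$ with $|t|\le\eta$.

\begin{definition}[Robust simplicity and invertibility]\label{def:robust}
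A matrix $B$ is \emph{$\eta$-simple} if every matrix in $B+\cP_\eta$ has $n$ distinct eigenvalues. A matrix $M$ is \emph{$\theta$-invertible} if every matrix in $M+\cP_\theta$ is invertible.
\end{definition}

\subsubsection{Avoiding the discriminant}
The discriminant of $A+E$ is a nonzero polynomial in the noise. We have no useful lower bound on its value. However, its degree alone keeps a random point away from its complex zeros.

\begin{restatable}{theorem}{thmsz}\label{thm:sz}
Let $p$ be a nonzero polynomial on $\CC^N$ of total degree at most $D$, where $D\ge1$, and let $r>0$. Let $x\in\CC^N$ have independent coordinates with $\Prb[|x_e-z|\le r]\le q$ for all $e\in[N]$ and $z\in\CC$. Then, with probability at least $1-6ND^2q$,
\[
  p(x+h)\ne0\qquad\text{for all } h\in\CC^N \text{ with } \|h\|_\infty\le\frac{r}{128N^2D}.
\]
\end{restatable}

It follows that $A+E$ is $\eta$-simple for an inverse polynomial $\eta$. Everything after this point is deterministic.

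\subsubsection{Separating the eigenvalues}
The derivatives of an eigenvalue with respect to the $n$ diagonal entries sum to $1$. So some diagonal entry moves it at speed at least $1/n$. The characteristic polynomial is affine in that entry, and hence the moving eigenvalue cannot reach a point that was an eigenvalue for another value of the entry. By Koebe's theorem, it sweeps out a whole disc, and this disc contains no other eigenvalue.

\begin{restatable}{theorem}{thmsep}\label{thm:separation}
Suppose that $\|B\|\le2$ and that $B$ is $\eta$-simple, where $0<\eta\le1/\Gamma$. Put $\gamma=\eta/(4n)$ and $\theta=\eta^2/(96n)$. Then $\gap(B)\ge\gamma$, and
\[
  \kappa_V(B)\le n\cdot\sup\bigl\{\|M^{-1}\| : M \text{ is $\theta$-invertible},\ \|M\|\le5\bigr\}.
\]
\end{restatable}

\subsubsection{Bounding the resolvent}
It remains to bound $R=M^{-1}$ when $M$ is $\theta$-invertible. Suppose first that $Z=\Id$. Perturbing one position $(i,j)\in G$ gives $|R_{ji}|<1/\theta$, but this covers only $|G|$ entries of $R$. Perturbing several positions at once bounds the product of the entries of $R$ around any cycle that alternates with positions of $G$.

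Since $\|M\|\le5$, the matrix $R$ has a perfect matching of entries of modulus at least $1/(5n)$. If $G$ is an expander, any entry of $R$ can be completed to a cycle using $O(\log n/\log s)$ entries of this matching. Each of them costs a polynomial factor, which explains the exponent in Theorem~\ref{thm:sparse}.

For Theorem~\ref{thm:fast}, we let $Z$ be the encoder of a linear-time code over the reals. The cycle bound now applies to $ZRZ^\top$. A constant fraction of the entries of this matrix are within a polynomial factor of $\|R\|$. We find a cycle that uses only such entries, so the polynomial factor is paid once.

\subsection{Lower Bound Overview}\label{subsec:lower-overview}

The hard inputs are permutation matrices with one or two entries deleted. Such a matrix is singular. The noise can remove the singularity only through a walk that leaves a deleted entry and returns to one, alternating between the noise and the permutation. Each step carries a factor $O(\delta)$. For a random permutation and $sn$ noisy entries, the shortest such walk has length $\Omega(\log n/\log s)$. For a pattern of degree two, we choose the permutation so that the length is $\Omega(n)$.

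\paragraph{Organization.}
\begin{itemize}[leftmargin=*,itemsep=1pt]
\item \textbf{Section~\ref{sec:disc}:} Proves Theorem~\ref{thm:sz} and applies it to the discriminant.
\item \textbf{Section~\ref{sec:gap}:} Proves Theorems~\ref{thm:diag} and~\ref{thm:separation}.
\item \textbf{Section~\ref{sec:cycles}:} Proves the cycle inequality and applies it to expander patterns.
\item \textbf{Section~\ref{sec:code}:} Constructs the encoder and bounds the resolvent in the encoded model.
\item \textbf{Section~\ref{sec:main}:} Assembles Theorems~\ref{thm:sparse} and~\ref{thm:fast}.
\item \textbf{Section~\ref{sec:lower}:} Proves Theorem~\ref{thm:lower}.
\end{itemize}

\section{Avoiding the Discriminant}\label{sec:disc}

Tube estimates as in \cite{Dem88,BCL08} treat continuous distributions. To allow real and discrete noise together with complex zeros, we give a direct argument. We first show that a fixed small shift rarely increases $|p|$ by much. We then pass from most shifts to all shifts using the multivariate Remez inequality.

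\begin{fact}[Schwartz--Zippel \cite{Sch80}]\label{fact:sz}
If $p\ne0$ has total degree at most $D$, and the coordinates of $x$ are independent and take each value with probability at most $q$, then $\Prb[p(x)=0]\le Dq$.
\end{fact}

This is usually stated for uniform distributions on finite sets. The usual induction on the number of variables uses only the bound on the atoms.

\begin{fact}[Brudnyi--Ganzburg \cite{BG73}]\label{fact:remez}
Let $K\subset\R^d$ be a convex body, and let $S\subseteq K$ be measurable with at least half the volume of $K$. Every real polynomial $f$ of degree at most $k$ satisfies $\sup_K|f|\le(8d)^k\sup_S|f|$.
\end{fact}

The same bound holds for complex-valued $f$, by applying it to the real parts of $e^{\mathrm{i}\phi}f$.

\thmsz*

\begin{proof}
Put $\rho=r/(2ND)$, and fix $h\in\CC^N$ with $\|h\|_\infty\le\rho$. For $e\in[N]$, consider the univariate polynomial
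\[
  g_e(t)=p(x_1+h_1,\dots,x_{e-1}+h_{e-1},\,t,\,x_{e+1},\dots,x_N).
\]
It is independent of $x_e$. Hence the event that $g_e$ is not identically zero and has a root within distance $r$ of $x_e$ has probability at most $Dq$.

Suppose that $p(x)\ne0$ and that none of these $N$ events occurs. We have $g_1(x_1)=p(x)$ and $g_{e+1}(x_{e+1})=g_e(x_e+h_e)$. If $g_e(x_e)\ne0$, then factoring $g_e$ over its roots $t_j$ gives
\[
  \frac{g_e(x_e+h_e)}{g_e(x_e)}=\prod_j\paren{1+\frac{h_e}{x_e-t_j}}.
\]
Every factor is nonzero and has modulus at most $1+\rho/r$. By induction on $e$,
\[
  |p(x+h)|\le(1+\rho/r)^{ND}|p(x)|\le2|p(x)|.
\]

Call the pair $(x,h)$ \emph{good} if $p(x)\ne0$ and $|p(x+\omega h)|\le2|p(x)|$ for every $(D+1)$-st root of unity $\omega$. Apply the argument above to each $\omega h$, and use Fact~\ref{fact:sz}. For fixed $h$, the pair fails to be good with probability at most
\[
  Dq+(D+1)NDq\le3ND^2q.
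\]
Let $K=\{h\in\CC^N:\|h\|_\infty\le\rho\}$, a convex body in $\R^{2N}$. By Fubini's theorem and Markov's inequality, with probability at least $1-6ND^2q$ over $x$, the set $S$ of $h\in K$ for which $(x,h)$ is good has at least half the volume of $K$. Fix such an $x$. In particular, $p(x)\ne0$.

Write $p(x+h)=p(x)+\sum_{k=1}^Dp_k(h)$, where $p_k$ is homogeneous of degree $k$. The value $p_k(h)$ is the average of $\omega^{-k}p(x+\omega h)$ over the roots of unity, so $|p_k|\le2|p(x)|$ on $S$. By Fact~\ref{fact:remez}, $|p_k|\le2(16N)^k|p(x)|$ on $K$. If $\|h\|_\infty\le\rho/(64N)$, homogeneity now gives
\[
  |p(x+h)-p(x)|\le2|p(x)|\sum_{k\ge1}4^{-k}=\frac23|p(x)|.
\]
Thus $p(x+h)\ne0$.
\end{proof}

\begin{lemma}\label{lem:simple}
Fix a model, put $N=|G|$, and let $E=(\delta/\Gamma)Z^\top\Xi Z$ with $\Xi$ admissible. For every $A\in\CC^{n\times n}$, with probability at least $1-\eps$, the matrix $A+E$ is $\eta$-simple for
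\[
  \eta=\frac{\eps\delta}{1536\,\Gamma N^3n^6}.
\]
\end{lemma}

\begin{proof}
Let $p(X)=\disc(A+(\delta/\Gamma)Z^\top XZ)$, a polynomial of degree at most $D=n^2$ in the $N$ entries of $X$ on $G$. The matrices $Z^\top XZ$ include all diagonal matrices. By Gershgorin's theorem, adding a diagonal matrix with widely separated entries produces distinct eigenvalues, so $p\ne0$.

Apply Theorem~\ref{thm:sz} with $r=\eps/(12Nn^4)$ and $q=2r$. The failure probability is at most $6Nn^4q=\eps$, and the zero-free radius is $\eps/(1536N^3n^6)$. Multiplying this radius by $\delta/\Gamma$ gives $\eta$.
\end{proof}

\section{Separating the Eigenvalues}\label{sec:gap}

We now turn the absence of nearby collisions into a gap. Applying univalent function theory to an inverse branch on a disc free of critical values is a classical device, used for example by Smale \cite{Sma81} for polynomial root finding.

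\begin{fact}[Koebe's one-quarter theorem \cite{Dur83}]\label{fact:koebe}
If $f$ is holomorphic and injective on $\{|t|<\eta\}$, then its image contains the open disc with center $f(0)$ and radius $\eta|f'(0)|/4$.
\end{fact}

\begin{lemma}\label{lem:koebe}
Suppose that $B+te_ie_i^\top$ has $n$ distinct eigenvalues for every $i\in[n]$ and every complex $t$ with $|t|<\eta$. Then $\gap(B)\ge\eta/(4n)$.
\end{lemma}

\begin{proof}
Fix an eigenvalue $\lambda_a$ of $B$, and let $P$ be its spectral projector. Since $P$ has trace $1$, there is an index $i$ with $|P_{ii}|\ge1/n$. The disc $|t|<\eta$ is simply connected, so the eigenvalues of $B+te_ie_i^\top$ on it are holomorphic functions $f_1,\dots,f_n$ with $f_b(0)=\lambda_b$. These functions are pairwise distinct at every point. First-order perturbation theory gives $f_a'(0)=P_{ii}$, so $f_a$ is not constant.

We claim that each value $z=f_a(t_0)$ is an eigenvalue of $B+te_ie_i^\top$ only for $t=t_0$. The determinant $\det(z\Id-B-te_ie_i^\top)$ is an affine function of $t$. If it had a second zero, it would vanish identically. Then $\prod_b(z-f_b(t))=0$ throughout the disc, and the identity theorem gives $f_b\equiv z$ for some $b$. As $f_a$ is not constant, $b\ne a$. But then $f_a(t_0)=f_b(t_0)$, a contradiction.

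The claim shows that $f_a$ is injective. It also shows that $f_a$ omits $\lambda_b$ for $b\ne a$: the equation $f_a(t_0)=\lambda_b$ would force $t_0=0$, and hence $\lambda_a=\lambda_b$. Fact~\ref{fact:koebe} gives $|\lambda_a-\lambda_b|\ge\eta|P_{ii}|/4\ge\eta/(4n)$.
\end{proof}

The lemma varies one entry at a time, so for diagonal noise we can bypass Theorem~\ref{thm:sz}.

\thmdiag*

\begin{proof}
Put $\eta=4nt$. As in Lemma~\ref{lem:simple}, $\disc(A+\Delta)$ is a nonzero polynomial in the diagonal entries. By Fact~\ref{fact:sz}, it vanishes with probability at most $n(n-1)q(\eta)$.

Fix $i$ and condition on the other entries. The coefficients of the characteristic polynomial are affine in $\Delta_{ii}$, so the discriminant is a polynomial $g_i$ of degree at most $2n-2$ in this entry. The probability that $g_i$ is not identically zero and has a root within $\eta$ of $\Delta_{ii}$ is at most $(2n-2)q(\eta)$.

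These $n+1$ events have total probability at most $3n(n-1)q(\eta)$. If none occurs, then no $g_i$ is identically zero, and $A+\Delta$ satisfies the hypothesis of Lemma~\ref{lem:koebe}. Hence $\gap(A+\Delta)\ge t$.
\end{proof}

Next, we show that a circle around each eigenvalue stays free of spectrum under all small perturbations in the model.

\thmsep*

\begin{proof}
The gap bound is Lemma~\ref{lem:koebe}. Consider the open polydisc of matrices $X$ supported on $G$ with $\|X\|_{\max}<\eta$. On it, the eigenvalues $\lambda_b(X)$ of $B+Z^\top XZ$ are holomorphic functions, of modulus at most $2+\Gamma\eta\le3$. If $\|X\|_{\max}\le\theta$, the Schwarz lemma applied to $t\mapsto\lambda_b(t\eta X/\theta)-\lambda_b(0)$ gives
\[
  |\lambda_b(X)-\lambda_b(0)|\le\frac{6\theta}{\eta}=\frac\gamma4 .
\]

Let $z$ lie on the circle of radius $\gamma/2$ around an eigenvalue $\lambda_a$ of $B$. Its distance from every eigenvalue of $B$ is at least $\gamma/2$, so it is not an eigenvalue of any matrix in $B+\cP_\theta$. Since $\cP_\theta=-\cP_\theta$, the matrix $z\Id-B$ is $\theta$-invertible. Also $\|z\Id-B\|\le4+\gamma/2\le5$.

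Let $W$ be the supremum in the statement. Integrating $(z\Id-B)^{-1}$ around the circle shows that the spectral projector $P_a$ has norm at most $(\gamma/2)W\le W$. Let $V$ be a matrix of unit eigenvectors. The $a$-th row of $V^{-1}$ has norm $\|P_a\|$, and therefore $\kappa_V(B)\le\|V\|_F\|V^{-1}\|_F\le nW$.
\end{proof}

\section{Bounding the Resolvent Along Cycles}\label{sec:cycles}

\subsection{The cycle inequality}

Rump \cite{Rum97,Rum99,Rum03} showed that a matrix is componentwise close to singular if its inverse has a large cycle product. We need only a weak form of his inequality, and we include a short proof.

\begin{lemma}\label{lem:cycle}
Fix a model, let $M$ be $\theta$-invertible, and put $T=ZM^{-1}Z^\top$. For any positions $(i_1,j_1),\dots,(i_\ell,j_\ell)\in G$, with the convention $i_{\ell+1}=i_1$,
\[
  \prod_{t=1}^\ell|T_{j_t,i_{t+1}}|\le\paren{\frac{2m}{\theta}}^\ell .
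\]
\end{lemma}

\begin{proof}
We have $\det(M-Z^\top XZ)=\det(M)\det(\Id-XT)$. So $\Id-XT$ is invertible whenever $X$ is supported on $G$ and $\|X\|_{\max}\le\theta$.

If two of the indices $i_t$ coincide, the cyclic sequence splits into two shorter ones, and the product splits accordingly. By induction, we may assume that $i_1,\dots,i_\ell$ are distinct, so that $\ell\le m$. Write the product as $\mu^\ell$, and assume $\mu>0$. By the definition of $\mu$, there are positive weights $w_t$, indexed cyclically, such that
\[
  |T_{j_t,i_{t+1}}|\,w_{t+1}=\mu w_t\qquad\text{for all } t.
\]

Define $y\in\R^m$ by $y_{i_t}=w_tu_t$, where the $u_t$ are independent and uniform on $[-1,1]$, and set its other coordinates to zero. As a function of $u_{t+1}$, the number $(Ty)_{j_t}$ is affine with slope of modulus $\mu w_t$. Hence
\[
  \Prb\bracket{|(Ty)_{j_t}|\le\frac{\mu w_t}{2\ell}}\le\frac1{2\ell}.
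\]
By a union bound, some $y\ne0$ has $|(Ty)_{j_t}|>\mu w_t/(2\ell)$ for all $t$.

Set $X_{i_t,j_t}=y_{i_t}/(Ty)_{j_t}$, and let the other entries of $X$ be zero. The rows $i_t$ are distinct, so $XTy=y$ and $\Id-XT$ is singular. It follows that $\theta<\|X\|_{\max}\le2\ell/\mu$, and so $\mu\le2m/\theta$.
\end{proof}

\subsection{Closing cycles with a matching}

In the rest of this section, $Z=\Id$. We do not know where the large entries of $M^{-1}$ lie, so the pattern must be well connected relative to every matching.

\begin{definition}[Permuted diameter]\label{def:diameter}
The \emph{permuted diameter} $L(G)$ of $G\subseteq[n]\times[n]$ is the least $L$ with the following property. For every permutation $\pi$ of $[n]$ and all $i,j\in[n]$, there are positions $(i_1,j_1),\dots,(i_\ell,j_\ell)\in G$ with $1\le\ell\le L$ such that
\[
  i_1=i,\qquad j_\ell=j,\qquad i_{t+1}=\pi(j_t)\quad\text{for } 1\le t<\ell .
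\]
\end{definition}

\begin{lemma}\label{lem:sparse-inverse}
Let $Z=\Id$, $\theta\le1$, and $L(G)<\infty$. If $M$ is $\theta$-invertible and $\|M\|\le5$, then
\[
  \|M^{-1}\|\le n\paren{\frac{10n^2}{\theta}}^{L(G)} .
\]
\end{lemma}

\begin{proof}
Put $R=M^{-1}$, and join row $j$ to column $i$ when $|R_{ji}|\ge1/(5n)$. Suppose this bipartite graph has no perfect matching. By Hall's theorem, some set $I$ of columns has a neighborhood $J$ with $|J|<|I|$. Choose a unit vector $y$ supported on $I$ with $(Ry)_J=0$. The entries of $R$ in $J^c\times I$ have modulus less than $1/(5n)$, so $\|Ry\|<1/5$. This contradicts $1=\|MRy\|\le5\|Ry\|$.

Thus there is a permutation $\pi$ with $|R_{j,\pi(j)}|\ge1/(5n)$ for all $j$. Given $i$ and $j$, apply Lemma~\ref{lem:cycle} to the positions supplied by Definition~\ref{def:diameter}. The last factor in the product is $|R_{ji}|$, and the others belong to the matching. Hence
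\[
  |R_{ji}|\le(5n)^{\ell-1}\paren{\frac{2n}\theta}^\ell\le\paren{\frac{10n^2}\theta}^{L(G)} .
\]
Finally, $\|R\|\le n\|R\|_{\max}$.
\end{proof}

\subsection{Expander patterns}

\begin{fact}[Marcus--Spielman--Srivastava \cite{MSS18}]\label{fact:mss}
For all $m\ge2$ and $s\ge3$, there is a sum $H$ of $s$ permutation matrices of order $m$ such that $\|H-\frac sm\1\1^\top\|\le2\sqrt{s-1}$.
\end{fact}

For fixed $s$, Cohen's algorithm \cite{Coh16} finds such a matrix in polynomial time. After multiplying $H$ by the inverse of one summand, we may assume that one summand is the identity. Let $G_{m,s}$ be the support of $H$. It contains the diagonal and has degree at most $s$. By Schur's test, every $X$ supported on $G_{m,s}$ satisfies $\|X\|\le s\|X\|_{\max}$.

\begin{lemma}\label{lem:expander}
The pattern $G_{m,s}$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $s\le m$, then $L(G_{m,s})\le21\log m/\log s$.
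\item If $I,J\subseteq[m]$ both have more than $2m/\sqrt s$ elements, then $G_{m,s}$ meets $I\times J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $H/s=\1\1^\top/m+H_0$. Then $H_0\1=H_0^\top\1=0$, and $\|H_0\|\le2\sqrt{s-1}/s\le s^{-1/20}$. The last inequality is checked directly for $s=3,4$, and follows from $s^{9/20}\ge2$ for $s\ge5$.

For (i), fix $\pi$ and let $\Pi$ be the permutation matrix with $\Pi_{j,\pi(j)}=1$. A sequence of length $\ell$ as in Definition~\ref{def:diameter} exists exactly when the $(i,j)$ entry of $(H\Pi)^{\ell-1}H$ is positive. We have
\[
  s^{-\ell}(H\Pi)^{\ell-1}H=\frac1m\1\1^\top+(H_0\Pi)^{\ell-1}H_0 ,
\]
and the last term has norm at most $s^{-\ell/20}$. All entries are therefore positive for $\ell=\lfloor20\log m/\log s\rfloor+1$.

For (ii), the sum of the entries of $H$ in $I\times J$ is at least $s|I||J|/m-2\sqrt{s|I||J|}$, which is positive.
\end{proof}

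\section{Spreading Vectors in Linear Time}\label{sec:code}

The goal of this section is an encoder that gives every vector a constant fraction of large coordinates. We use the recursion of Spielman's linear-time codes \cite{Spi96} over the reals. Each level loses only a constant factor, so the total loss is polynomial.

\begin{restatable}{lemma}{lemcode}\label{lem:code}
There are universal constants $c_0,C_0>0$ such that, for every $n\ge2$, there is a matrix $Z\in\Z^{m\times n}$ with $n\le m\le8n$ and the following properties.
\begin{enumerate}[label=(\roman*)]
\item The first $n$ rows of $Z$ form the identity, and $\|Z\|\le n^{C_0}$.
\item Both $Z$ and $Z^\top$ can be applied to a vector in $O(n)$ operations.
\item For every $y\in\CC^n$, at least $c_0m$ coordinates of $Zy$ have modulus at least $\|y\|/m^4$.
\end{enumerate}
\end{restatable}

The building blocks are lossless expanders. We write $\Nb(K)$ for the neighborhood of a vertex set $K$.

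\begin{fact}[\cite{CRVW02}]\label{fact:lossless}
There are constants $d\ge16$ and $\beta\in(0,1)$ such that, for every power of two $k\ge1/\beta$, there is a bipartite multigraph with $2k$ left vertices of degree $d$ and $k$ right vertices in which every left set $K$ with $|K|\le\beta k$ has $|\Nb(K)|\ge\frac78d|K|$.
\end{fact}

Let $S_k\in\Z^{k\times2k}$ be the adjacency matrix of this graph. For real $t\ge0$, define the tail of a vector by
\[
  \tau_t(y)=\min_{|I|\le t}\|y_{I^c}\|_1 .
\]
The next lemma is a numerical form of error reduction. Its proof combines the $\ell_1$ estimate for expanders from \cite{BGIKS08} with the closure argument familiar from proof complexity \cite{AR01}.

\begin{lemma}\label{lem:reduction}
If $0\le u\le t\le\beta k/2$, then every $y\in\CC^{2k}$ satisfies
\[
  \tau_{u/2}(y)\le\tau_u(S_ky)+3\tau_t(y).
\]
\end{lemma}

\begin{proof}
Choose a right set $J$ with $|J|\le u$ and $\|(S_ky)_{J^c}\|_1=\tau_u(S_ky)$. Call a left set $I$ \emph{absorbed} if $|I|\le\beta k$ and $|\Nb(I)\setminus J|\le\frac34d|I|$. The empty set is absorbed. By expansion, every absorbed set has $|I|\le8|J|/d\le u/2$.

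Fix an absorbed set $I$ of maximum size, and put $J'=J\cup\Nb(I)$. If $K$ is nonempty, disjoint from $I$, and of size at most $t$, then $|I\cup K|\le\beta k$ and $I\cup K$ is not absorbed. Therefore
\begin{equation}\label{eq:residual}
  |\Nb(K)\setminus J'|\ge\tfrac34d|K|.
\end{equation}

Let $K_0=\{i_1,\dots,i_{\lfloor t\rfloor}\}$ index the largest coordinates of $y$ outside $I$, in order of decreasing modulus. Let $K_1$ be the complement of $I\cup K_0$, so that $\|y_{K_1}\|_1\le\tau_t(y)$. For each vertex of $\Nb(K_0)\setminus J'$, mark one edge to its first neighbor in the list $i_1,i_2,\dots$, and let $a_r$ count the marked edges at $i_r$. By~\eqref{eq:residual}, $a_1+\dots+a_r\ge\frac34dr$ for every $r$. Summation by parts gives
\[
  \sum_ra_r|y_{i_r}|\ge\tfrac34d\,\|y_{K_0}\|_1 .
\]
Every unmarked edge into $\Nb(K_0)\setminus J'$ comes from $K_0$ or $K_1$. Applying the triangle inequality at each of these right vertices, we obtain
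\[
  \tau_u(S_ky)\ge\sum_ra_r|y_{i_r}|-\sum_r(d-a_r)|y_{i_r}|-d\,\|y_{K_1}\|_1
  \ge\frac d2\|y_{K_0}\|_1-d\,\tau_t(y).
\]
Hence $\tau_{u/2}(y)\le\|y_{K_0}\|_1+\|y_{K_1}\|_1\le\frac2d\tau_u(S_ky)+3\tau_t(y)$.
\end{proof}

\lemcode*

\begin{proof}
Put $\alpha=\beta/4$. For each power of two $k$, we define $Z_k\in\Z^{4k\times k}$. If $\alpha k<1$, let $Z_ky$ be $y$ padded with zeros. Otherwise, set
\[
  Z_ky=(y,\ w,\ S_kw),\qquad\text{where } w=Z_{k/2}S_{k/2}\,y\in\CC^{2k}.
\]
We prove by induction that
\begin{equation}\label{eq:code}
  \|y\|_1\le k^3\,\tau_{\alpha k}(Z_ky).
\end{equation}
This is immediate if $\alpha k<1$. Otherwise $k\ge4$. Put $\tau=\tau_{\alpha k}(Z_ky)$, which bounds $\tau_{\alpha k}$ of each of the three blocks. Lemma~\ref{lem:reduction} for $S_k$, with $u=t=\alpha k$, gives $\tau_{\alpha k/2}(w)\le4\tau$. By induction, $\|S_{k/2}y\|_1\le(k/2)^3\cdot4\tau$. Lemma~\ref{lem:reduction} for $S_{k/2}$, with $u=0$ and $t=\alpha k$, now gives
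\[
  \|y\|_1\le\frac{k^3}2\tau+3\tau\le k^3\tau .
\]

Choose a power of two $k\in[n,2n)$, put $m=4k$, and let $Z$ consist of the first $n$ columns of $Z_k$. Its first $n$ rows form the identity. The largest $\ell_1$ norm of a column grows by a factor of at most $(d+1)^2$ per level, so $\|Z\|\le n^{C_0}$. This proves (i).

Applying $Z_k$ takes $O(dk)$ operations and one call to $Z_{k/2}$. The same holds for the transpose, because
\[
  Z_k^\top(a,b,c)=a+S_{k/2}^\top Z_{k/2}^\top(b+S_k^\top c).
\]
This proves (ii). By~\eqref{eq:code}, the $(\lfloor\alpha k\rfloor+1)$-st largest coordinate of $Zy$ has modulus at least $\|y\|_1/(k^3m)\ge\|y\|/m^4$. This proves (iii) with $c_0=\alpha/4$.
\end{proof}

Fix an integer $s_0>\max\{3,4/c_0^2\}$. The \emph{encoded model} consists of the matrix $Z$ of Lemma~\ref{lem:code}, the pattern $G=G_{m,s_0}$, and $\Gamma=s_0n^{2C_0}$.

\begin{lemma}\label{lem:coded-inverse}
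In the encoded model, every $\theta$-invertible matrix $M$ satisfies $\|M^{-1}\|\le2m^{10}/\theta$.
\end{lemma}

\begin{proof}
Put $R=M^{-1}$ and $T=ZRZ^\top$. Some row of $R$ has norm at least $\|R\|/\sqrt n\ge\|R\|/m$. Apply Lemma~\ref{lem:code}(iii) to this row. We obtain a set $I\subseteq[m]$ with $|I|\ge c_0m$ such that each column of $RZ^\top$ indexed by $I$ has norm at least $\|R\|/m^5$. Now apply Lemma~\ref{lem:code}(iii) to these columns. For each $i\in I$, there is a set $J_i$ with $|J_i|\ge c_0m$ such that
\[
  |T_{ji}|\ge\|R\|/m^9\qquad\text{for all } j\in J_i .
\]

By Lemma~\ref{lem:expander}(ii), for each $i\in I$ we can choose a position $(\varphi(i),\psi(i))\in G\cap(I\times J_i)$. The map $\varphi:I\to I$ has a periodic orbit. List it as $i_1,\dots,i_\ell$, with $\varphi(i_{t+1})=i_t$ cyclically, and put $j_t=\psi(i_{t+1})$. Then $(i_t,j_t)\in G$ and $|T_{j_t,i_{t+1}}|\ge\|R\|/m^9$ for every $t$. Taking $\ell$-th roots in Lemma~\ref{lem:cycle} gives $\|R\|/m^9\le2m/\theta$.
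\end{proof}

\section{Proof of the Main Theorems}\label{sec:main}

\thmsparse*

\begin{proof}
Use the model $Z=\Id$, $G=G_{n,s}$, and $\Gamma=s$. Then $\|E\|\le\delta$, so $B=A+E$ has norm at most $2$. We have $\Gamma\le n$ and $|G|\le n^2$. By Lemma~\ref{lem:simple}, with probability at least $1-\eps$, the matrix $B$ is $\eta$-simple for
\[
  \eta=\frac{\eps\delta}{1536\,n^{13}}\le\frac1\Gamma .
\]
On this event, Theorem~\ref{thm:separation} gives $\gap(B)\ge\eta/(4n)$. Put $\theta=\eta^2/(96n)$. Combining Theorem~\ref{thm:separation} with Lemmas~\ref{lem:sparse-inverse} and~\ref{lem:expander}(i) gives
\[
  \kappa_V(B)\le n^2\paren{\frac{10n^2}{\theta}}^{21\log n/\log s}.
\]
Both $1/\eta$ and $1/\theta$ are bounded by fixed powers of $n/(\eps\delta)$, and $\log n/\log s\ge1$. The theorem follows.
\end{proof}

\begin{remark}
The same proof, with $\Gamma=n$, applies to every pattern $G$ that contains the diagonal and has finite permuted diameter. It gives $\kappa_V\le(n/(\eps\delta))^{O(L(G))}$.
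\end{remark}

\thmfast*

\begin{proof}
Use the encoded model, for which $|G|\le s_0m=O(n)$ and $\Gamma=n^{O(1)}$. Let the entries of $\Xi$ on $G$ be independent and uniform on $2^b$ equally spaced points from $-1$ to $1$, where $b=\lceil\log_2(12|G|n^4/\eps)\rceil$. Then $\Xi$ is admissible and uses $O(n\log(n/\eps))$ random bits. The matrix $E=(\delta/\Gamma)Z^\top\Xi Z$ is real and has norm at most $\delta$. By Lemma~\ref{lem:code}(ii), products with $E$ and $E^\top$ take $O(n)$ operations.

By Lemma~\ref{lem:simple}, with probability at least $1-\eps$, the matrix $B=A+E$ is $\eta$-simple for some $\eta$ with $\eps\delta\,n^{-O(1)}\le\eta\le1/\Gamma$. On this event, Theorem~\ref{thm:separation} and Lemma~\ref{lem:coded-inverse} give
\[
  \gap(B)\ge\frac{\eta}{4n},
  \qquad
  \kappa_V(B)\le n\cdot2m^{10}\cdot\frac{96n}{\eta^2}.
\]
Since $m\le8n$, both bounds have the stated form.
\end{proof}

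\section{Proof of the Lower Bound Theorem}\label{sec:lower}

We first show that the absence of short return walks forces small singular values. For $S\subseteq[n]$, let $P_S$ be the orthogonal projection onto the coordinates in $S$.

\begin{lemma}\label{lem:punctured}
Let $Q$ be a permutation matrix, let $S\subseteq[n]$, and put $A=Q(\Id-P_S)$. Let $\|F\|\le\nu\le1/2$, put $K=Q^{-1}F$, and let $L>0$. If $P_SK^\ell P_S=0$ for all integers $\ell$ with $1\le\ell<L$, then at least $|S|$ singular values of $A+F$ are at most $3\nu^L$.
\end{lemma}

\begin{proof}
For $y$ supported on $S$, put $x=(\Id+K)^{-1}y$. Then $\|x\|\ge\|y\|/(1+\nu)$. Since $A+F=Q(\Id+K-P_S)$, the Neumann series gives
\[
  (A+F)x=Q(y-P_Sx)=-Q\sum_{\ell\ge L}P_S(-K)^\ell y .
\]
Hence $\|(A+F)x\|\le\nu^L\|y\|/(1-\nu)\le3\nu^L\|x\|$. These vectors $x$ form a subspace of dimension $|S|$, so the claim follows from the min-max principle.
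\end{proof}

\thmlower*

\begin{proof}
(i) Put $L=1+\lfloor\log n/(2\log(2s+2))\rfloor$. Choose a permutation $\pi$ of $[n]$ and an index $a\in[n]$ uniformly, independently of each other and of $E$. Define $Q$ by $Qe_j=e_{\pi(j)}$, and let $A=Q(\Id-P_{\{a\}})$.

Condition on $E$, and let $G$ be the union of its support and the diagonal. Then $|G|\le(s+1)n$. Draw an arc from $j$ to $j'$ whenever $(\pi(j'),j)\in G$. If $F$ is supported on $G$, then $(Q^{-1}F)_{j',j}\ne0$ only when this arc is present.

A shortest closed walk through $a$ is a simple cycle. A simple cycle of length $\ell$ through $a$ corresponds to positions $(i_1,j_1),\dots,(i_\ell,j_\ell)\in G$ in distinct columns, with $j_1=a$ and $\pi(j_{t+1})=i_t$ cyclically. For $\ell\le n/2$, a given sequence of positions satisfies these conditions with probability at most
\[
  \frac1n\cdot\frac{(n-\ell)!}{n!}\le\frac1n\paren{\frac2n}^\ell .
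\]
Since $L-1\le n/2$, the probability that $a$ lies on a closed walk of length less than $L$ is at most
\[
  \frac1n\sum_{\ell=1}^{L-1}(2s+2)^\ell\le\frac{2(2s+2)^{L-1}}n\le\frac2{\sqrt n}.
\]
By Fubini's theorem, we can fix $\pi$ and $a$ so that this bound holds over the randomness of $E$ alone.

Suppose that no such walk exists, and put $B=A+E$. For $|z|\le\delta$, the matrix $F=E-z\Id$ is supported on $G$ and has norm at most $2\delta$. Lemma~\ref{lem:punctured} gives $\sigma_n(B-z\Id)\le3(2\delta)^L$. By comparing areas, we can choose such a $z$ at distance at least $\delta/(2\sqrt n)$ from every eigenvalue of $B$. If $B$ is diagonalizable, then
\[
  \frac{\delta}{2\sqrt n}\le\kappa_V(B)\,\sigma_n(B-z\Id)\le3(2\delta)^L\kappa_V(B),
\]
and otherwise $\kappa_V(B)=\infty$. As $L\ge\log n/(2\log(2s+2))$, this proves (i).

(ii) A bipartite graph of maximum degree two is a union of two matchings. So $G$ is contained in the union of the supports of two permutation matrices $Q_1$ and $Q_2$. Then $Q_1^{-1}E$ is supported on the diagonal together with the support of $Q_1^{-1}Q_2$.

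Label the coordinates by $\Z/n\Z$ so that the permutation $Q_1^{-1}Q_2$ moves each label by at most $2$. To do so, give each of its cycles an interval of labels, going up through alternate labels and returning through the others. Let $U$ be the cyclic shift $e_j\mapsto e_{j+3}$, and put $Q=Q_1U^{-1}$. Then $K=Q^{-1}E$ maps $e_j$ into the span of $e_{j+1},\dots,e_{j+5}$.

Take $S=\{0,\lfloor n/2\rfloor\}$ and $A=Q(\Id-P_S)$. A nonempty walk from $S$ to $S$ must advance by at least $\lfloor n/2\rfloor$, and each step advances by at most $5$. Hence Lemma~\ref{lem:punctured} applies with $L=(n-1)/10$, and $B=A+E$ satisfies $\sigma_{n-1}(B)\le3\delta^{(n-1)/10}$.

If $\gap(B)=0$, the ratio in the statement is infinite. Otherwise, let $B=V\Lambda V^{-1}$ be any diagonalization. At most one eigenvalue has modulus less than $\gap(B)/2$, so
\[
  \frac{\gap(B)}2\le\sigma_{n-1}(\Lambda)\le\|V\|\,\|V^{-1}\|\,\sigma_{n-1}(B).
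\]
Taking the infimum over $V$ proves (ii).
\end{proof}

\end{document}
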